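# Universal roton peak in the depletion and fluctuations of a trapped dipolar Bose-Einstein condensate

Claude

*Autonomous unpublished manuscript*

**Abstract.** We derive closed forms for the roton peak in the non-condensate and anomalous densities of a pancake dipolar condensate, and for the associated momentum halo and depletion. They are the leading terms of three-dimensional Bogoliubov theory at large trap aspect ratio, at zero or non-zero temperature. They hold up to the roton instability, through a window in which the local density approximation fails. In this window the peak becomes narrower than the roton wavefunctions and the total depletion diverges. Going beyond quadratic order, we also obtain the energy barrier that protects the condensate, and show that its critical nucleus changes from hexagonal to circular.

## I. Introduction

A dipolar Bose-Einstein condensate that is tightly confined along its polarization axis can have a roton minimum in its spectrum [1]. Rotons have now been seen in momentum distributions [2] and in density fluctuations [3,4]. Blakie, Baillie and Bisset [5] solved the three-dimensional (3D) Bogoliubov equations numerically for harmonic traps of aspect ratio $\lambda=20$ and $40$. They found a central *roton peak* in the non-condensate density, a positive anomalous density in the same region, and a halo in momentum space.

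Analytic results for such fluctuations concern the uniform gas, where they grow with decreasing roton gap $\Delta$ as $\ln(1/\Delta)$ or $T/\Delta$ [6]. Trapped gases are treated numerically or in the local density approximation (LDA) [7,8]. Jona-Lasinio *et al.* [9] showed that trapped rotons behave as an oscillator on a ring in momentum space, and found their wavefunctions (also see [10]). Their spectrum comes from expanding the local roton energy about its minimum, which fails as the local gap closes. To our knowledge, the height and shape of the peak near the instability, and their dependence on $\lambda$, have not been obtained.

In this paper we determine these quantities for $\lambda\gg1$. We apply the ring picture of Ref. [9] to the inverse density response, which stays regular when the local gap closes, and sum over all roton modes. The axial motion is not assumed frozen. We also give two inequalities for the anomalous density that hold in any trap. Finally, we calculate the barrier against thermal collapse, previously studied by variational methods [11,12].

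## II. Meanfield formalism

We set $\hbar$, $k_B$, the atomic mass and the axial trap frequency to unity. The trap is $V=\frac12(z^2+\rho^2/\lambda^2)$, and $k$ denotes the in-plane wavenumber. For dipoles along $z$ the interaction $U$ has the Fourier transform

$$\tilde U=g_+-\frac{3g_{\rm dd}k^2}{k^2+k_z^2},\qquad g_+=g+2g_{\rm dd}>0, \tag{1}$$

where $g$ and $g_{\rm dd}>0$ are the contact and dipolar couplings.

### A. Gross-Pitaevskii equation

The condensate $\psi_0>0$, containing $N_0$ atoms, satisfies

$$B\psi_0=0,\qquad B=-\tfrac12\nabla^2+V+U*\psi_0^2-\mu. \tag{2}$$

Without radial confinement the solution is the slab profile $\chi(z;\mu)$, which obeys $(-\frac12\partial_z^2+\frac12z^2+g_+\chi^2)\chi=\mu\chi$.

For a profile varying smoothly with $\rho/\lambda$, the radial kinetic energy is $O(\lambda^{-2})$. The non-local part of Eq. (1) adds a potential of order $1/\lambda$, which at that order depends only on $\rho/\lambda$. Absorbing its central value into a shifted chemical potential $\mu_0$ gives

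$$\psi_0=\chi\big(z;\mu_0-\rho^2/2\lambda^2\big)+O(\lambda^{-2})\quad\text{for }\rho=O(\lambda^{1/2}). \tag{3}$$

We consider this smooth branch, and exclude the biconcave states found at special parameters [13].

### B. Bogoliubov quasiparticles

Let $Xf=\psi_0\,U*(\psi_0f)$ and $A=B+2X$. All operators are restricted to the space orthogonal to $\psi_0$, with projector $Q$. There $B>0$, and the condensate is stable when $A>0$.

In the convention of Ref. [5], the amplitudes $f_j^\pm=u_j\pm v_j$ satisfy $Af_j^-=\epsilon_jf_j^+$ and $Bf_j^+=\epsilon_jf_j^-$, with $\langle f_i^+|f_j^-\rangle=\delta_{ij}$. Hence

$$(A+\omega^2B^{-1})^{-1}=\sum_j\frac{\epsilon_j}{\epsilon_j^2+\omega^2}|f_j^-\rangle\langle f_j^-|,$$

and likewise with $A\leftrightarrow B$ and $f^-\to f^+$. Summing over $\omega\in2\pi T\mathbb Z$ produces the factors $\frac12\coth(\epsilon_j/2T)$. The non-condensate and anomalous density matrices $\tilde n$ and $\tilde m$ therefore obey

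$$\tilde n+\tilde m+\tfrac12Q=G_-\equiv T\sum_\omega(A+\omega^2B^{-1})^{-1}, \tag{4}$$

$$\tilde n-\tilde m+\tfrac12Q=G_+\equiv T\sum_\omega(B+\omega^2A^{-1})^{-1}. \tag{5}$$

### C. Parameter regime and asymptotic method

In the slab, $A$ and $B$ become operators in $z$ alone:

$$B_k=\tfrac12(k^2-\partial_z^2+z^2)+g_+\chi^2-\mu,$$

$$A_k=B_k+2g_+\chi^2-3g_{\rm dd}\,k\,\chi(z)e^{-k|z-z'|}\chi(z'). \tag{6}$$

The last term is a negative integral kernel. The lowest eigenvalue $\Lambda(k,\mu)$ of $A_k$ is thus simple, with a positive eigenfunction.

We assume a generic roton instability, as found in Refs. [1,14]. That is, as $\mu$ increases, $\Lambda$ first vanishes at $\mu=\mu_c$ and at a single $k=k_0>0$, where

$$\alpha\equiv\tfrac12\partial_k^2\Lambda>0,\qquad\beta\equiv-\partial_\mu\Lambda/2\lambda^2>0.$$

Let $\phi(z)$ be the normalized zero mode at this point, and let $1/E_*=\langle\phi|B_{k_0}^{-1}|\phi\rangle$. These one-dimensional data fix the scales

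$$\ell=(\alpha/\beta)^{1/4},\quad\gamma=\sqrt{\alpha\beta},\quad\Omega=\sqrt{\gamma E_*},\quad K=k_0\ell,\quad n_*=\frac{k_0E_*}{\ell\,\Omega}. \tag{7}$$

Here $\ell$, $K$ and $1/\Omega$ grow as $\lambda^{1/2}$, $\gamma\propto1/\lambda$, and the areal density $n_*$ is independent of $\lambda$.

We write the lowest eigenvalue of the trapped operator $A$ as $\gamma r$. The lowest roton energy is then $\epsilon_0\simeq\Omega\sqrt r$, and the instability is at $r=0$. The other scaled variables are

$$s=\rho/\ell,\qquad\boldsymbol\kappa=\ell\mathbf k,\qquad\xi=\kappa-K,\qquad t=T/\Omega,\qquad\nu=K\sqrt r.$$

Appendix A shows that, on states with axial profile $\phi$ and momenta near $k_0$,

$$A+\omega^2B^{-1}\simeq\gamma\,\big(H-1+r+\omega^2/\Omega^2\big),\qquad H=-\nabla_{\boldsymbol\kappa}^2+(\kappa-K)^2. \tag{8}$$

The roton part of Eq. (4) is therefore

$$G_-\simeq\frac{E_*}{\Omega}\int_0^\infty d\tau\,w_t(\tau)\,e^{-\tau(H-1+r)}, \tag{9}$$

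$$w_t(\tau)=t\sum_{j\in\mathbb Z}e^{-4\pi^2j^2t^2\tau}=\frac1{\sqrt{4\pi\tau}}\sum_{j\in\mathbb Z}e^{-j^2/4t^2\tau}, \tag{10}$$

where the second form follows from Poisson summation. The operator $G_+$ contributes only a smooth background.

We take the Bogoliubov limit first, and then $\lambda\to\infty$ with $r$ and $T$ bounded. Our scaling results are leading terms of an expansion in $1/K$. Their errors are determined by power counting, and we do not claim mathematically rigorous bounds on them.

## III. Results

### A. Non-condensate density

Inserting the kernel of $e^{-\tau H}$ from Appendix B into Eq. (9) gives our main result,

$$\tilde n(\rho,z)=\tilde n_b(z)+\tfrac12n_*\phi(z)^2\left[\frac{\ln\lambda}{4\pi}+\mathcal N(r,s,t)\right], \tag{11}$$

$$\mathcal N=\int_0^\infty d\tau\left[\frac{w_t(\tau)\,e^{-r\tau}S(\tau,s)}{\sqrt{\pi(1-e^{-4\tau})}}-\frac{e^{-\tau}}{4\pi\tau}\right], \tag{12}$$

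$$S(\tau,s)=\int_0^{2\pi}\frac{d\theta}{2\pi}\,e^{-s^2(\tanh\tau\,\cos^2\theta+\tau\sin^2\theta)}. \tag{13}$$

The background $\tilde n_b=O(1+T\ln\lambda)$ is independent of $r$ and $s$. Equation (12) holds for $\nu\gg1$, and at $s=0$ it holds for all $r>0$. The remaining range is covered by Eq. (16).

The function $\mathcal N$ contains no microscopic parameter. By Eqs. (10) and (13), its integrand decreases with $s$ and $r$ and increases with $t$. So there is a peak at the trap center at every temperature, including $T=0$. It grows on heating and as the roton softens. Its axial profile is $\phi^2$, which in general differs from that of the condensate.

For $T\gg\Omega$, which includes any fixed $T>0$ at large $\lambda$, we can put $w_t=t$. At the center the substitution $x=e^{-4\tau}$ then gives a beta integral, and

$$\mathcal N(r,0,t)\simeq\frac t4\,\frac{\Gamma(r/4)}{\Gamma(r/4+1/2)}. \tag{14}$$

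At fixed $r$, the peak height thus grows as $T\lambda^{1/2}$. At $T=0$ it grows as $\ln\lambda$.

The LDA is recovered for $r\gg1$, where small $\tau$ dominates:

$$\mathcal N\simeq\frac{t}{2\sqrt{r-1+s^2}}\ \ (\text{high }T),\qquad\mathcal N\simeq-\frac{\ln(r-1+s^2)}{4\pi}\ \ (T=0). \tag{15}$$

These are the uniform-gas laws [6] with the local gap $\Delta=\Omega\sqrt{r-1+s^2}$. At the center they diverge at $r=1$ and are undefined for $r<1$. The trapped gas remains stable down to $r=0$, and Eq. (14) takes the finite value $0.74\,t$ at $r=1$.

For $r\ll1$ the lowest radial family of rotons dominates. Its members have angular momentum $m$ and energy $\Omega e_m$, with $e_m^2=r+m^2/K^2$. Equation (B2) gives

$$\mathcal N\simeq\frac{e^{-s^2}}{\sqrt\pi}\sum_mJ_m^2(k_0\rho)\,\frac{\coth(e_m/2t)}{2e_m}. \tag{16}$$

The central height now diverges as $T/\epsilon_0^2$, or as $1/\epsilon_0$ at $T=0$. Both laws are stronger than their uniform counterparts.

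For $t\gg1$ we use Newberger's identity $\sum_mJ_m^2(x)/(m+a)=\pi J_a(x)J_{-a}(x)/\sin\pi a$ [15], with $a=i\nu$, to obtain

$$\mathcal N\simeq\sqrt\pi\,tK^2e^{-s^2}\,\frac{|J_{i\nu}(k_0\rho)|^2}{\nu\sinh\pi\nu}\ \xrightarrow{\ \nu\gg1\ }\ \frac{t\,e^{-s^2}}{\sqrt{\pi r(r+s^2)}}. \tag{17}$$

The last expression also follows from the large-$\tau$ part of Eq. (12), so the two descriptions match for $K^{-2}\ll r\ll1$.

In this range the half width of the peak is $\sqrt3\,\ell\epsilon_0/\Omega$, much less than the size $\ell$ of the roton wavefunctions. The narrowing stops at $\nu\sim1$, when the width reaches $1/k_0$. For $\nu\ll1$ the peak is surrounded by fringes of the form $J_0^2(k_0\rho)$.

### B. Anomalous density and fluctuations

We first note an exact bound within Bogoliubov theory. Since $\tilde U\le g_+$, we have $A\le A_c\equiv B+2g_+Q\psi_0^2Q$. Inversion reverses the order of positive operators, so Eq. (5) gives

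$$0\le\tilde n-\tilde m+\tfrac12Q\le T\sum_\omega(B+\omega^2A_c^{-1})^{-1}. \tag{18}$$

The right side describes a repulsive contact gas with the same condensate profile, which has no soft roton. In any trap, a roton divergence of $\tilde n$ is therefore accompanied by an equal, positive divergence of $\tilde m$.

At large $\lambda$, Eqs. (4) and (5) show that the whole peak is shared:

$$\tilde m(\rho,z)=\tilde m_b(z)+\tfrac12n_*\phi(z)^2\left[\frac{\ln\lambda}{4\pi}+\mathcal N(r,s,t)\right]. \tag{19}$$

The local anomalous density needs an ultraviolet regularization, but this affects only the background $\tilde m_b=O(1+T\ln\lambda)$. The peak outgrows both backgrounds, so $\tilde m/\tilde n\to+1$ at fixed $r$, $s$ and $z$. This accounts for the sign reversal found in Ref. [5] and fixes its magnitude.

The fluctuation density of Ref. [5] obeys $n_F^2=2\psi_0^2(\tilde n+\tilde m)$ to leading order in the depletion. Within the peak,

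$$n_F^2\simeq2n_*\chi^2\phi^2\left[\frac{\ln\lambda}{4\pi}+\mathcal N\right]\simeq4\psi_0^2\,\tilde n. \tag{20}$$

Omitting $\tilde m$ from this correlator loses half of $n_F^2$ in the limit.

### C. Interplay of contact and dipole interactions

If $g\ge g_{\rm dd}$, then $\tilde U\ge0$ and $A\ge B$. It follows that $A+\omega^2B^{-1}\ge B+\omega^2A^{-1}$ for every $\omega$, and hence

$$\tilde m=\tfrac12(G_--G_+)\le0\qquad(g\ge g_{\rm dd}). \tag{21}$$

This operator inequality holds for any trap and temperature. A positive anomalous density in any real mode therefore requires $g<g_{\rm dd}$.

In the roton regime, $g$ enters the peak only through $r$, $\phi$ and the scales (7). Peaks for different contact strengths thus collapse onto the same function $\mathcal N$.

The scales are explicit when $g$ is slightly below $g_{\rm dd}$, so that $\mu_c\gg1$. In that limit the roton has $\phi\propto\chi$ and the dispersion [1,9]

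$$\epsilon^2=\tfrac14k^4-\tfrac12\eta\mu k^2+1,\qquad\eta\simeq\tfrac8{15}(1-g/g_{\rm dd}).$$

Hence $\mu_c=2/\eta$, $k_0=\sqrt2$ and $E_*=1$. Near threshold $\Lambda=\epsilon^2/E_*$, so $\alpha=2$ and $\beta=2/R^2$, where $R=\lambda\sqrt{2\mu_c}$ is the Thomas-Fermi radius. Then $\ell=\sqrt R$, $\Omega=\sqrt{2/R}$ and $n_*=1$. The central column density of the thermal peak is

$$\int dz\,(\tilde n-\tilde n_b)\simeq\frac T8\sqrt{\frac R2}\;\frac{\Gamma(\epsilon_0^2R/8)}{\Gamma(\epsilon_0^2R/8+1/2)}, \tag{22}$$

with no adjustable parameter.

### D. Momentum space density and depletion

Let $\tilde n(\mathbf k)$ be the in-plane momentum distribution, normalized to the depletion $\tilde N=\int d^2k\,\tilde n(\mathbf k)$. Up to a background that is linear in $\xi$ and independent of $r$, Eqs. (9) and (B1) give

$$\tilde n(\mathbf k)=\frac{E_*\ell^2}{2\Omega}\int_0^\infty d\tau\,w_t(\tau)\,w_{1/(2\pi K)}(\tau)\,\frac{e^{-r\tau-\xi^2\tanh\tau}-e^{-\tau}}{\sqrt{\pi(1-e^{-4\tau})}}. \tag{23}$$

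This is the line shape of the halo for all $r>0$. It is even in $k-k_0$ and decreases with $|k-k_0|$. For $r\ll1\ll t$ it becomes Gaussian:

$$\tilde n(\mathbf k)\simeq\frac{E_*\ell^2T\coth\pi\nu}{4\sqrt\pi\,\Omega\,\epsilon_0}\,e^{-\ell^2(k-k_0)^2}. \tag{24}$$

The halo width saturates at $1/\ell$, even while the peak in position space is still narrowing.

The trace of Eq. (9) gives the singular part of the depletion as

$$\frac{\pi KE_*}{\Omega}\int d\tau\,\frac{w_t\,w_{1/(2\pi K)}\,e^{-r\tau}}{1-e^{-2\tau}}.$$

For $\nu\gg1$ we have $w_{1/(2\pi K)}\simeq(4\pi\tau)^{-1/2}$. We differentiate with respect to $r$, once at fixed $T>0$ and twice at $T=0$, and expand the denominator. Integrating back gives

$$\tilde N\simeq\tilde N_b+\frac{\pi KE_*T}{2\sqrt2\,\Omega^2}\,\zeta\big(\tfrac12,\tfrac r2\big)\qquad(\text{fixed }T>0), \tag{25}$$

$$\tilde N\simeq\tilde N_b+\tilde N_b'\,r+\frac{KE_*}{4\Omega}\ln\Gamma\big(\tfrac r2\big)\qquad(T=0). \tag{26}$$

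Here $\zeta$ is the Hurwitz zeta function, and $\tilde N_b$ and $\tilde N_b'$ do not depend on $r$.

The singularities in Eq. (15) are integrable over the plane, so the LDA predicts a finite depletion at its threshold. Equations (25) and (26) instead grow as $T/\epsilon_0$ and $\ln(1/\epsilon_0)$. For $\nu\ll1$ the $m=0$ mode takes over, contributing $(E_*/4\epsilon_0)\coth(\epsilon_0/2T)$.

### E. Thermal stability of the roton peak

At finite $N_0$ these divergences cannot be followed indefinitely, because the condensate is metastable. Appendix C shows that for $r\ll1$ the Gross-Pitaevskii energy barrier around it is

$$\Delta E\simeq\frac{\sqrt\pi\,\gamma^3\ell^2}{12\,g_3^2}\,r^{5/2}\,b(\nu),\qquad b(\nu)=\begin{cases}\pi\nu/3,&\nu\le6,\\36/5,&\nu\to\infty,\end{cases} \tag{27}$$

where, with $y=\phi/\chi$,

$$g_3=\int dz\,\chi^2y\,\big(\tfrac12k_0^2y^2+y'^2\big)>0. \tag{28}$$

For $\nu>6$ the critical nucleus has sixfold symmetry, and $\Delta E\propto\epsilon_0^5$ at large $\nu$. For $\nu\le6$ the nucleus is circular, and $\Delta E\propto\epsilon_0^6$.

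A long-lived state requires $T\ll\Delta E$. At fixed $gN_0$, $g_{\rm dd}N_0$ and $\lambda$, the barrier is proportional to $N_0$, so this condition holds at any $r>0$ for enough atoms. In the limit of Sec. III C,

$$\Delta E=\frac{2\sqrt\pi}{3}\,\frac{n_{\rm 2D}}{R^2}\,r^{5/2}\,b(\nu),$$

where $n_{\rm 2D}$ is the central areal density. Reaching $r\ll1$ in a wide cloud therefore demands high density and low temperature.

## IV. Conclusion and outlook

We have obtained the roton peak, the positive anomalous density and the momentum halo of Ref. [5] as universal functions of the lowest roton energy and the temperature. The results reduce to the LDA away from threshold and continue to the true instability. There they predict stronger divergences, a narrowing peak, and a halo of fixed width.

The formulas are asymptotic in $\lambda$ and have not been compared with numerical solutions. Anharmonic corrections to the roton spectrum are significant at $\lambda=20$ and $40$ [10], so we expect only qualitative agreement at those values. Equations (18) and (21) have no such restriction.

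We have not included the self-consistent back-action of the non-condensate or quantum tunneling. The functional (C2) offers a starting point for calculating non-Gaussian fluctuations and the thermal decay rate.

## Appendix A: Reduction to the roton ring

*Effective operator.* By Eq. (3), near the center $A=A_k(\mu_c)+W$, with

$$W\simeq(\mu_0-\mu_c-\rho^2/2\lambda^2)\,\partial_\mu A_k,\qquad\rho^2=-\nabla_{\mathbf k}^2.$$

Let $P$ project onto the lowest band of $A_k(\mu_c)$ in a small fixed neighborhood of $k_0$. Balancing $\alpha(k-k_0)^2$ against $\beta\rho^2$ gives $k-k_0\sim1/\ell$ and $\rho\sim\ell$. For $\mu_0-\mu_c=O(1/\lambda)$ and $\omega=O(\Omega)$, degenerate perturbation theory gives four contributions.

1. $PA_k(\mu_c)P=\Lambda(k,\mu_c)=\gamma\xi^2+O(\lambda^{-3/2})$.

2. By the Hellmann-Feynman theorem, $PWP=(\mu_0-\mu_c)\partial_\mu\Lambda+\gamma s^2+O(\lambda^{-3/2})$. The error covers setting $k=k_0$ in the coefficient. It also covers operator ordering, since the commutator of $\rho^2/\lambda^2$ with a smooth function of $k$ is $O(\ell/\lambda^2)$.

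3. $\omega^2PB^{-1}P=\omega^2/E_*+O(\lambda^{-3/2})$, since $B_k\ge k^2/2$ is smoothly invertible near $k_0$.

4. The remaining central states have a gap of order one and couplings of order $1/\lambda$. Eliminating them contributes $O(\lambda^{-2})$.

The sum is Eq. (8), with $r\simeq1+(\mu_0-\mu_c)\partial_\mu\Lambda/\gamma$.

The operator $A$ also has small eigenvalues at the edge of the cloud, and $B$ has them at long wavelengths. These states are separated from the rotons in position and in momentum, respectively. All kernels are smooth near $k=k_0$ and $\rho/\lambda=0$, so the couplings to them vanish to every order in $1/\lambda$. The same applies to the overlap with $\psi_0$, so $Q$ can be dropped.

*Small $r$.* As $r\to0$ we need relative accuracy in the eigenvalues. At angular momentum $m$, with a factor $k^{-1/2}$ removed from the wavefunction,

$$\rho^2=-\partial_k^2+(m^2-\tfrac14)/k^2.$$

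Every term of the expansion is built from $\rho^2$ and functions of $k$, so $m$ enters only through this expression. Apply the Hellmann-Feynman theorem with $m^2$ and $\omega^2$ as parameters. The derivatives of the lowest eigenvalue are $\beta/k_0^2=\gamma/K^2$ and $1/E_*$, with relative errors $O(1/K)$. That eigenvalue is therefore

$$\gamma\left\{r+\left(\frac{m^2}{K^2}+\frac{\omega^2}{\Omega^2}\right)\big[1+O(1/K)\big]\right\}.$$

Because $\gamma r$ is defined as the exact lowest eigenvalue of $A$, the accuracy is uniform as $r\to0$. Setting $m=0$ and $\omega=i\epsilon_0$ gives $\epsilon_0\simeq\Omega\sqrt r$.

*Backgrounds.* For $\tau<1$, Eq. (9) samples $|k-k_0|\sim1/(\ell\sqrt\tau)$. Its integrand thus has relative error $O(1/K\sqrt\tau)$ and must be cut off at $\tau\sim1/\lambda$. Integrating the subtracted term of Eq. (12) from this cutoff gives the $\ln\lambda/4\pi$ in Eq. (11).

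The part of the integrand that depends on $r$ and $s$ is $O(w_t\sqrt\tau)$. Since $w_t\le t+(4\pi\tau)^{-1/2}$, its integrated error is $O[(1+t)/K]$. The rest of the error is $O(1+T\ln\lambda)$ and is independent of $r$ and $s$.

Contributions beyond the cutoff come from other momenta, higher axial bands and $|\omega|\gtrsim1$. They are smooth in the local chemical potential, which changes by only $O(1/\lambda)$ across the peak.

For $G_+$ we use

$$(B+\omega^2A^{-1})^{-1}=B^{-1}-\omega^2B^{-1}(A+\omega^2B^{-1})^{-1}B^{-1}.$$

The roton term is suppressed by $\omega^2\sim1/\lambda$. The term $TB^{-1}$ gives the usual $T\ln\lambda$ phase fluctuations of a planar condensate, which are constant on the scale $\ell$.

The same counting applies to $\tilde n(\mathbf k)$ and $\tilde N$, with each power of $\xi$ or $r$ carrying a factor $\sqrt\tau$ or $\tau$. At $T=0$ their integrands scale as $\tau^{-3/2}$ and $\tau^{-2}$. The cutoff therefore affects only terms at most linear in $\xi$ and $r$, respectively. At fixed $T>0$ the integrands gain a factor $\sqrt\tau$, and only constants are affected at leading order.

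## Appendix B: Kernel of the ring operator

For $K\gg1$ the eigenfunctions of $H$ are $h_n(\xi)e^{im\theta}/\sqrt{2\pi\kappa}$, with eigenvalues $2n+1+m^2/K^2$ [9]. Here $h_n$ are the normalized oscillator functions, and a constant $-1/4K^2$ is absorbed in $r$. Mehler's formula,

$$M_\tau(x)\equiv\sum_ne^{-(2n+1)\tau}h_n(x)^2=\frac{e^{-x^2\tanh\tau}}{\sqrt{2\pi\sinh2\tau}},$$

and the first form of Eq. (10) give

$$\langle\boldsymbol\kappa|e^{-\tau H}|\boldsymbol\kappa\rangle\simeq w_{1/(2\pi K)}(\tau)\,M_\tau(\xi). \tag{B1}$$

In position space we use the Feynman-Kac formula. With $\mathbf x_\sigma$ a planar Brownian path of variance $2\sigma$ per component,

$$\langle\mathbf s|e^{-\tau H}|\mathbf s\rangle=\int\frac{d^2\kappa}{(2\pi)^2}\,\mathbb E\exp\left[i\mathbf s\cdot\mathbf x_\tau-\int_0^\tau\big(|\boldsymbol\kappa+\mathbf x_\sigma|-K\big)^2d\sigma\right].$$

Resolve vectors parallel and perpendicular to $\boldsymbol\kappa$. As $K\to\infty$, we have $|\boldsymbol\kappa+\mathbf x|-K\to\xi+x_\parallel$ and $d^2\kappa\to K\,d\xi\,d\theta$.

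The perpendicular motion is then free and contributes $e^{-\tau s_\perp^2}$. The parallel motion, integrated over $\xi$, contributes $2\pi M_\tau(s_\parallel)$, because the oscillator is invariant under Fourier transformation. Thus

$$\langle\mathbf s|e^{-\tau(H-1)}|\mathbf s\rangle\simeq\frac{K\,S(\tau,s)}{\sqrt{\pi(1-e^{-4\tau})}}.$$

Multiplying by $\phi^2/\ell^2$ and inserting the result in Eq. (9) gives Eqs. (11)–(13).

For $\tau\gg1$ only $n=0$ matters, and we transform these modes directly. Near $\kappa=K$, the function $j(\kappa)=\sqrt\kappa J_m(\kappa s)$ obeys $j''\simeq-(s^2-m^2/K^2)j$. For $|m|\ll K$ it follows that $\int h_0\,j\,d\kappa\simeq\sqrt2\,\pi^{1/4}e^{-s^2/2}j(K)$, and so

$$|\langle\mathbf s|0,m\rangle|^2\simeq\frac K{\sqrt\pi}\,e^{-s^2}J_m^2(Ks). \tag{B2}$$

This is the mode shape of Ref. [9], with its normalization.

## Appendix C: Energy barrier

Phase gradients only raise the energy, so we take $\psi=\psi_0+q/\sqrt2$ with $q$ real. The change in $E-\mu N$ is

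$$\tfrac12\langle q|A|q\rangle+\tfrac1{\sqrt2}\int q^2\,U*(\psi_0q)+\tfrac18\int q^2\,U*q^2. \tag{C1}$$

For roton perturbations, fixing $N$ changes only the quartic term.

Put $q=\phi(z)f(\mathbf s)/\ell$. The zero-mode equation $A_{k_0}\phi=0$ gives $U*(\chi\phi f)\simeq-f\,(B_{k_0}\phi)/2\chi$. The cubic term becomes $-(g_3/2\sqrt2\,\ell)\int f^3d^2s$, with $g_3=\int dz\,\phi^2(B_{k_0}\phi)/\chi$. Integration by parts gives Eq. (28).

For $r\ll1$ we keep the $n=0$ family, writing the Fourier transform of $f$ as $h_0(\xi)\Phi(\theta)/\sqrt\kappa$, with $\Phi(\theta+\pi)=\Phi(\theta)^*$. A similar ring reduction is used for spin-orbit coupled condensates [16].

As in the Landau theory of freezing [17], the cubic term couples momenta that form an equilateral triangle. There are two orientations, each with measure $(2K/\sqrt3)\,d\theta\,d\xi_1d\xi_2d\xi_3$. Using $\int h_0\,d\xi=\sqrt2\,\pi^{1/4}$, we find

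$$\int f^3d^2s=\frac{4\sqrt2}{\pi^{1/4}\sqrt{3K}}\,I_3[\Phi],\qquad I_3[\Phi]=\int_0^{2\pi}d\theta\prod_{j=0}^2\Phi\big(\theta+\tfrac{2\pi j}3\big).$$

Rescaling $\Phi=\pi^{1/4}\gamma\ell\,Y/(2\sqrt3\,g_3K^{3/2})$ turns Eq. (C1) into

$$\frac{\sqrt\pi\,\gamma^3\ell^2}{12g_3^2K^5}\left(\tfrac12I_2[Y]-\tfrac13I_3[Y]\right),\qquad I_2=\int_0^{2\pi}d\theta\,\big(|Y'|^2+\nu^2|Y|^2\big). \tag{C2}$$

Along a ray $\sigma Y$ with $I_3>0$, the bracket has the maximum $I_2^3/6I_3^2$. Every path from $Y=0$ to negative energy crosses the set of these maxima. The barrier is therefore the minimum of $I_2^3/6I_3^2$ over $Y$.

To find it, define $Z\ge0$ by $Z^2=\frac13\sum_j|Y(\theta+2\pi j/3)|^2$. This function has periods $2\pi/3$ and $\pi$, and hence $\pi/3$. The Cauchy-Schwarz inequality gives $I_2[Z]\le I_2[Y]$. The inequality of arithmetic and geometric means gives $I_3[Y]\le\int Z^3d\theta=I_3[Z]$. It thus suffices to minimize over non-negative functions of period $\pi/3$.

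For $2\pi$-periodic $F$, the sharp interpolation inequality on the circle [18] states that $\langle|F|^3\rangle^{2/3}\le\langle F^2\rangle+\langle F'^2\rangle$, where the brackets denote angular averages. For period $\pi/3$ it reads

$$\langle Z^3\rangle^{2/3}\le\langle Z^2\rangle+\tfrac1{36}\langle Z'^2\rangle.$$

For $\nu\le6$ this implies $I_2^3/6I_3^2\ge\pi\nu^6/3$, with equality for constant $Z$.

For $\nu>6$, the trial function $Z=1+\delta\cos6\theta$ changes the logarithm of the ratio by $\frac32\delta^2(36/\nu^2-1)<0$. The minimizer is then non-constant and has sixfold symmetry. It solves $-Z''+\nu^2Z=Z^2$. As $\nu\to\infty$ it tends to one pulse $\frac32\nu^2\,\mathrm{sech}^2(\nu\theta/2)$ in each of the six periods. Each pulse contributes $\frac16\int Z^3d\theta=\frac65\nu^5$, which completes Eq. (27).

Finally, we check the neglected terms at the saddle.

- The triangle angles vary by $O(1/K)$, while $Y$ varies on the scale $1/\nu$. This gives a relative error $O(\sqrt r)$.
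- The families $n\ge1$ have stiffness $2n\gamma$ instead of $r\gamma$. Eliminating them gives a relative correction $O(r)$.
- The relative density modulation is at most $O(\gamma\sqrt r)$. Quartic terms, including those generated by gapped modes, are therefore smaller than the quadratic term by $O(\gamma)=O(1/\lambda)$.
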